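\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonexistence of static dipole black rings]{Nonexistence of static dipole black rings in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emparan, Ohashi and Shiromizu proved that a static asymptotically flat black hole of dimension $n$ carries no electric $p$-form dipole if $p\geq (n+1)/2$, and asked whether string dipoles ($p=3$) can occur when $n\geq 6$. We show that they cannot if the solution is invariant under a hypersurface orthogonal rotation along the string. Thus static dipole black rings do not exist, in any dimension $n\geq6$ and for any dilaton coupling. Nothing is assumed on the topology of the horizon or on its number of components. The proof stretches the spatial metric in the direction of the gauge potential, by an amount controlled by a maximum principle, and then applies the mass-capacity inequality.
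\end{abstract}

\subjclass[2020]{53C21, 53C24, 83C57, 83E15}
\maketitle

\section{Introduction}

By the theorems of Israel \cite{Isr} and of Bunting and Masood-ul-Alam \cite{BM}, a static asymptotically flat vacuum black hole is a Schwarzschild spacetime. This remains true in every spacetime dimension $n\geq 4$ \cite{Hwa,GIS}. Rotating black holes behave very differently when $n\geq 5$. There are black rings \cite{ER}, and a ring can carry the charge of a closed string. This charge is a dipole which does not appear among the conserved quantities at infinity, so that uniqueness fails by a continuous parameter. Rotating dipole rings are known explicitly for $n=5$ \cite{Emp} and approximately for $n\geq 6$ \cite{CEV}.

Emparan, Ohashi and Shiromizu \cite{EOS} investigated whether dipoles can exist without rotation. They considered the Lagrangian
\begin{equation}\label{Lagrangian}
R-\frac12|d\Phi|^2-\frac{1}{p!}\,e^{-\alpha\Phi}H_{\mu_1\cdots\mu_p}H^{\mu_1\cdots\mu_p},\qquad H=dB,
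\end{equation}
where $\Phi$ is a dilaton with coupling $\alpha\in\mathbb{R}$, and they proved:

\begin{theorem}[\cite{EOS}]\label{ThmEOS}
If $(n+1)/2\leq p\leq n-1$, the only static asymptotically flat black hole solution of \eqref{Lagrangian} with purely electric $H$ is the Schwarzschild--Tangherlini solution.
\end{theorem}

The lower bound on $p$ is the condition under which the conformal metrics of Bunting and Masood-ul-Alam have nonnegative scalar curvature. For strings, that is for $p=3$, it reads $n\leq 5$. The authors ask in \cite[Section III]{EOS} whether static black holes with a string dipole exist when $n\geq 6$. G\"uven \cite{Guv} and Shiromizu, Ohashi and Tanabe \cite{SOT} ruled out such hair as a linear perturbation of the Schwarzschild--Tangherlini solution. As stressed in \cite{SOT}, this says nothing about rings. Kunduri and Lucietti \cite{KL} excluded magnetic Maxwell fields even in the presence of an electric charge, but these fields correspond to $p=n-2$. To our knowledge, no nonlinear result was available for $p=3$ and $n\geq 6$.

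We solve here the problem for rings. Let $p=3$ and $d=n-1\geq 5$. As in \cite{EOS}, the spacetime metric is $-V^2dt^2+g$ and $B=\varphi\wedge dt$, where $g$, $V$ and the one-form $\varphi$ are defined on a $d$-dimensional manifold $M$. We identify one-forms and vector fields by means of $g$. In terms of
\[
F:=V^{-1}e^{-\alpha\Phi/2}d\varphi,\qquad |F|^2=\tfrac12F_{ij}F^{ij},\qquad (F\circ F)_{ij}=F_{ik}F_j{}^{k},
\]
the field equations are
\begin{equation}\label{Field}
\left\{
\begin{aligned}
&\Ric_g=V^{-1}\nabla^2V+\tfrac12\,d\Phi\otimes d\Phi-F\circ F+\tfrac{2}{d-1}|F|^2g,\\
&\Delta V=\tfrac{d-3}{d-1}V|F|^2,\qquad \dv(V\nabla\Phi)=\alpha V|F|^2,\qquad \dv(e^{-\alpha\Phi/2}F)=0.
\end{aligned}
\right.
\end{equation}
A solution $(M,g,V,\Phi,\varphi)$ is called a \emph{static black hole} if the following holds. The manifold $M$ is connected and its boundary $\Sigma$ is compact and nonempty. The fields $g,V,\Phi,\varphi$ are smooth up to $\Sigma$, with $V>0$ on $M\setminus\Sigma$, and $V=0$, $dV\neq0$ on $\Sigma$. The complement of a compact set in $M$ is diffeomorphic to the exterior of a ball in $\mathbb{R}^d$, where
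\begin{equation}\label{AsympMetric}
g_{ij}=\Big(1+\frac{2m}{(d-2)r^{d-2}}\Big)\delta_{ij}+O(r^{2-d-\eps})
\end{equation}
and
\begin{equation}\label{AsympFields}
V=1-\frac{m}{r^{d-2}}+O(r^{2-d-\eps}),\quad \Phi=\frac{\Phi_0}{r^{d-2}}+O(r^{2-d-\eps}),\quad \varphi=O(r^{2-d-\eps})
\end{equation}
for some constants $m$, $\Phi_0$ and $\eps\in(0,1)$, with the corresponding decay of all derivatives. The potential of a dipole decays like $r^{1-d}$, so it is allowed by \eqref{AsympFields}.

We say that the potential $\varphi$ is \emph{adapted} if
\begin{equation}\label{Adapted}
\dv\varphi=0\quad\text{and}\quad V,\ \Phi,\ |\varphi|\ \text{are constant along the integral curves of }\varphi.
\end{equation}
Our main result is the following.

\begin{theorem}\label{Main}
Let $(M,g,V,\Phi,\varphi)$ be a static black hole of spacetime dimension $n\geq 6$ with an adapted potential. Assume that
\begin{equation}\label{Alternative}
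\varphi\wedge d\varphi=0\qquad\text{or}\qquad\alpha^2\geq\frac{8}{n-2}.
\end{equation}
Then $d\varphi=0$, $\Phi=0$ and $(M,g,V)$ is the exterior region of a Schwarzschild--Tangherlini black hole.
\end{theorem}

A static dipole ring is a solution of the form
\[
g=g_\perp+\rho^2d\psi^2,\qquad B=b\,d\psi\wedge dt,
\]
where $\psi$ is the angle along the string and no field depends on $\psi$. The next statement excludes all of them, together with di-rings, black Saturns and similar configurations. No symmetry of $g_\perp$ is required.

\begin{corollary}\label{CorRing}
Let $n\geq6$ and $\alpha\in\mathbb{R}$. Suppose that a static black hole has a hypersurface orthogonal Killing field $\xi$ preserving $V$ and $\Phi$, and that $\varphi=h\xi$ for a smooth function $h$ with $\xi(h)=0$. Then the conclusion of Theorem \ref{Main} holds.
\end{corollary}

If the solution has all the symmetries of a round ring, the form of the potential need not be assumed.

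\begin{corollary}\label{CorRound}
Let $n\geq6$ and $\alpha\in\mathbb{R}$. Suppose that $SO(2)\times SO(n-3)$ acts on a static black hole preserving $g$, $V$, $\Phi$ and $d\varphi$, and that in the chart at infinity the action is the standard one on $\mathbb{R}^2\times\mathbb{R}^{n-3}$. Then the conclusion of Theorem \ref{Main} holds.
\end{corollary}

The value $\alpha^2=8/(n-2)$ is the coupling of the Kalb--Ramond field in string theory. From this value on, the potential may twist. It may for instance involve several planes of rotation.

\begin{corollary}\label{CorGroup}
Let $n\geq 6$ and $\alpha^2\geq 8/(n-2)$. Suppose that a compact Lie group acts on a static black hole preserving $g$, $V$, $\Phi$ and $\varphi$, and that $\varphi$ is tangent to the orbits. Then the conclusion of Theorem \ref{Main} holds.
\end{corollary}

These results do not answer the question of \cite{EOS} in full. Solutions with no adapted potential, and the degrees $3<p<(n+1)/2$, remain open. Degenerate horizons and non-exact field strengths are not considered.

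The proof does not stay in the conformal class of $g$. Let us describe it when $\alpha=0$. For a suitable constant multiple $\hp$ of $\varphi$, we introduce
\[
\gamma=g+\frac{\hp\otimes\hp}{1-V^2},\qquad N^2=V^2\Big(1+\frac{|\hp|^2}{1-V^2}\Big).
\]
On a straight charged black string, $N$ is the lapse of the underlying neutral string, and $\gamma$ undoes the contraction of the string direction caused by the charge (see Appendix \ref{Strings}). In general, we show that $N$ obeys a maximum principle, so that $N<1$. We then use $1\pm N$ to construct two vector fields which bound the scalar curvature of $\gamma$ from below. This is possible because $\varphi$ is a one-form, whose Bochner formula involves only the Ricci tensor.

Several ingredients come from earlier work. Conformal factors depending on the electric potential were used for Maxwell fields by Ruback \cite{Rub} and Masood-ul-Alam \cite{Mas}. The dilaton is handled by a convex combination, in the spirit of Mars and Simon \cite{MS}. Lower bounds for the scalar curvature by a divergence and a square go back to Schoen and Yau \cite{SY81}. The positive mass theorem enters through the mass-capacity inequality of Bray \cite{Bra} and Hirsch and Miao \cite{HM}.

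Section \ref{Tools} contains two results on scalar curvature which do not involve the field equations. The main identities are established in Section \ref{Identities}, and Theorem \ref{Main} and its corollaries are proved in Section \ref{Proofs}.

\section{Two results on scalar curvature}\label{Tools}

\subsection{A consequence of the mass-capacity inequality}

Let $\gamma$ be a smooth metric on $M$ with an expansion of the form \eqref{AsympMetric}, so that its ADM mass is $m$. The capacity potential of $\Sigma$ is the $\gamma$-harmonic function $u$ which equals $1$ on $\Sigma$ and tends to $0$ at infinity. It satisfies $u=\mathcal{C}r^{2-d}+O(r^{2-d-\eps})$, and $\mathcal{C}$ is the capacity of $\Sigma$.

\begin{theorem}[{\cite{Bra}, \cite[Theorem 1.5]{HM}}]\label{MassCap}
If $R_\gamma\geq0$ and $\Sigma$ is minimal, then $m\geq\mathcal{C}$. Equality holds only if $(M,\gamma)$ is the region outside the horizon in a Riemannian Schwarzschild manifold.
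\end{theorem}

This relies on the positive mass theorem in dimension $d$, for which we refer to \cite{SY22,BW}, and to \cite{Wit} in the spin case. We need a version in which $R_\gamma$ may change sign. Set $k=(d-2)/(d-1)$ and let $\nu$ be the unit normal of $\Sigma$.

\begin{proposition}\label{TwoFields}
Let $\gamma$ satisfy \eqref{AsympMetric} and let $\Sigma$ be $\gamma$-minimal. Suppose that $\Xi_+$ and $\Xi_-$ are smooth vector fields on $M$ such that
\begin{enumerate}
\item[(i)] $\mathcal{R}_\pm:=R_\gamma-4\dv_\gamma\Xi_\pm-4k|\Xi_\pm|_\gamma^2\geq0$;
\item[(ii)] $\gamma(\Xi_++\Xi_-,\nu)=0$ on $\Sigma$;
\item[(iii)] $\Xi_+=\frac{d-1}{2}\,m\,r^{1-d}\partial_r+o(r^{1-d})$ and $\Xi_-=-(d-1)r^{-1}\partial_r+o(r^{-1})$.
\end{enumerate}
Then $\mathcal{R}_+$ vanishes identically.
\end{proposition}

\begin{proof}
All quantities in this proof refer to $\gamma$. For every function $\zeta$,
\begin{equation}\label{Square}
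|\nabla\zeta|^2+\frac k4R_\gamma\zeta^2=|\nabla\zeta-k\zeta\,\Xi_\pm|^2+\frac k4\mathcal{R}_\pm\zeta^2+k\dv(\zeta^2\Xi_\pm).
\end{equation}
Denote by $\mathcal{E}(\zeta)$ the integral of the left-hand side. Let $\mathcal{H}\subset L^{2d/(d-2)}$ be the completion, for the Dirichlet norm, of the compactly supported smooth functions on $M$, with no condition on $\Sigma$. We average the two identities \eqref{Square} and integrate. By (i) and (ii),
\begin{equation}\label{Positive}
\mathcal{E}(\zeta)\geq\frac{k^2}{4}\int_M|\Xi_+-\Xi_-|^2\zeta^2
\end{equation}
for compactly supported $\zeta$, and hence for all $\zeta\in\mathcal{H}$. Suppose that $\mathcal{E}(\zeta)=0$. Then $|\zeta|$ minimizes $\mathcal{E}$, so it is a weak solution of
\begin{equation}\label{ConfLap}
\Delta\zeta=\frac k4R_\gamma\zeta .
\end{equation}
It vanishes near infinity by \eqref{Positive} and (iii), hence everywhere by the Harnack inequality. Since $R_\gamma=O(r^{-d-\eps})$, the form $\mathcal{E}$ is a compact perturbation of the Dirichlet form. It is therefore coercive on $\mathcal{H}$.

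It follows that \eqref{ConfLap} has a smooth solution $\zeta_0\in1+\mathcal{H}$ with $\partial_\nu\zeta_0=0$. By standard elliptic theory, $\zeta_0=1+a r^{2-d}+O(r^{2-d-\eps})$ for some $a$. The negative part of $\zeta_0$ has compact support and zero energy, so it vanishes. The strong maximum principle and the Hopf lemma then give $\zeta_0>0$. The metric $\gamma_0=\zeta_0^{4/(d-2)}\gamma$ is scalar flat, has minimal boundary and has mass $m+2a$. If $u$ and $\mathcal{C}$ are its capacity potential and its capacity, Theorem \ref{MassCap} gives $m+2a\geq\mathcal{C}$.

By conformal covariance, the positive functions
\[
\zeta_+=\zeta_0\Big(1-\frac u2\Big),\qquad\zeta_-=\zeta_0\,\frac u2
\]
solve \eqref{ConfLap}. Hence \eqref{Square} becomes
\[
\dv\big(\zeta_\pm\nabla\zeta_\pm-k\zeta_\pm^2\,\Xi_\pm\big)=|\nabla\zeta_\pm-k\zeta_\pm\Xi_\pm|^2+\frac k4\mathcal{R}_\pm\zeta_\pm^2 .
\]
We add these two identities and integrate. On $\Sigma$ we have $\zeta_+=\zeta_-$ and $\partial_\nu(\zeta_++\zeta_-)=0$, so the boundary terms cancel by (ii). The term with the minus sign has no flux at infinity because $\zeta_-=O(r^{2-d})$. The coefficient of $r^{2-d}$ in $\zeta_+$ is $a-\mathcal{C}/2$. Using (iii), we obtain
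\[
\frac k4\int_M\mathcal{R}_+\zeta_+^2\leq-\frac{d-2}{2}\,|\mathbb{S}^{d-1}|\,(m+2a-\mathcal{C})\leq0.\qedhere
\]
\end{proof}

\subsection{Stretching a metric in one direction}

We write $X\cdot Y=g(X,Y)$ and $X^2=g(X,X)$. Let $\tau$ be a unit vector field. Let $S$ and $\omega$ be the symmetric and antisymmetric parts of $(X,Y)\mapsto\nabla_X\tau\cdot Y$ on $\tau^\perp$, and put
\begin{equation}\label{Kinematic}
\kappa=\nabla_\tau\tau,\qquad s=\sum_{a,b}S_{ab}^2,\qquad w=\sum_{a,b}\omega_{ab}^2 .
\end{equation}
Then $d\tau=\tau\wedge\kappa+2\omega$. In particular, $w=0$ if and only if $\tau\wedge d\tau=0$.

\begin{lemma}\label{Stretch}
Assume that $\dv\tau=0$ and let $L$ be a function with $\tau(L)=0$. The metric $\gamma=g+(e^{2L}-1)\tau\otimes\tau$ has scalar curvature
\[
R_\gamma=R_g-2\Delta L-2|\nabla L|^2+2\kappa\cdot\nabla L+(1-e^{-2L})s-(e^{2L}-1)w .
\]
\end{lemma}

\begin{proof}
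We use the classical expression of the scalar curvature in an orthonormal frame with $[e_i,e_j]=\sum_l c_{ij}^le_l$, namely
\[
R=-2\dv J+|J|^2-\frac14\sum(c_{ij}^l)^2-\frac12\sum c_{ij}^lc_{il}^j,\qquad J=\sum(\dv e_i)e_i .
\]
Take $e_0=\tau$ and let $a,b\geq1$. Then $c_{0a}^0=-\kappa_a$, $c_{ab}^0=-2\omega_{ab}$ and $c_{0a}^b+c_{0b}^a=-2S_{ab}$. The two sums in $R$ therefore contribute
\[
-|\kappa|^2-w-s-\sum c_{a0}^bc_{ab}^0+(\text{terms with no index }0).
\]
A $\gamma$-orthonormal frame is obtained by replacing $e_0$ with $e^{-L}e_0$. This multiplies $c_{ab}^0$ by $e^L$, multiplies $c_{0a}^b$ by $e^{-L}$ and replaces $\kappa$ with $\kappa-\nabla L$. The volume form is multiplied by $e^L$, so $J$ becomes $J+\nabla L$, and $-2\dv J+|J|^2$ changes by $-2\Delta L-|\nabla L|^2$. Adding these changes gives the formula.
\end{proof}

\section{Static black holes with an adapted potential}\label{Identities}

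Throughout this section, $(M,g,V,\Phi,\varphi)$ is a static black hole satisfying \eqref{Adapted}. We use the weighted operators
\[
\dv_VX=V^{-1}\dv(VX),\qquad\Delta_V=\dv_V\nabla .
\]

\subsection{Auxiliary functions}

Taking the trace in \eqref{Field} gives $R_g=|F|^2+\frac12|\nabla\Phi|^2$. Thus $F$ is bounded near $\Sigma$. It follows that $d\varphi$ vanishes along $\Sigma$ and that $F$ is smooth up to $\Sigma$. The equations then show that $\nabla^2V=0$ and $\nabla V\cdot\nabla\Phi=0$ on $\Sigma$. Hence
\begin{equation}\label{Horizon}
\Sigma\text{ is totally geodesic and }\partial_\nu\Phi=0 .
\end{equation}
We also note that if $\alpha F=0$, then integrating $\Phi\dv(V\nabla\Phi)=0$ by parts gives $\Phi=0$.

Define the constants
\[
D=\alpha^2+4\,\frac{d-3}{d-1},\qquad\eta=1-\frac{\alpha^2}{D}\in(0,1],\qquad\beta=\frac{\eta}{d-3}-\frac{1-\eta}{2}=\frac1{2D}\Big(\frac{8}{d-1}-\alpha^2\Big).
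\]
Then $\beta\geq-1/2$, and the second alternative in \eqref{Alternative} means that $\beta\leq0$. Set
\[
E=\sqrt{D/2}\,F,\qquad W=Ve^{\alpha\Phi/4},\qquad f=\frac{D}{4\alpha}\,\Phi,\qquad W_*=We^{-f}.
\]
If $\alpha=0$, then $\eta=1$ and $\Phi=0$. In this case $f$ and $W_*$ are not defined, and all statements and terms involving them are to be omitted. They enter the argument only with the factor $1-\eta$. We have
\begin{equation}\label{Mix}
\frac{\alpha\Phi}{4}=(1-\eta)f,\qquad\log V=\eta\log W+(1-\eta)\log W_* ,
\end{equation}
and the field equations give
\begin{equation}\label{Laplacians}
\Delta_V\log V=\frac\eta2|E|^2,\qquad\Delta_V\log W=\Delta_Vf=\frac12|E|^2,\qquad\Delta_V\log W_*=0,
\end{equation}
\begin{equation}\label{Scalar}
R_g=\eta\Big(\frac12+\frac1{d-3}\Big)|E|^2+2\eta(1-\eta)\frac{d-1}{d-3}|\nabla f|^2 .
\end{equation}

The logarithms of $V$, $W$ and $W_*$ tend to $-\infty$ at $\Sigma$ and to $0$ at infinity. By \eqref{Laplacians} and the strong maximum principle, $V$, $W$ and $W_*$ are smaller than $1$. The fields $\nabla V$, $V\nabla\log W$ and $V\nabla\log W_*$ have nonnegative divergence, and each has flux $\int_\Sigma|\nabla V|>0$ through $\Sigma$. Consequently
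\begin{equation}\label{PositiveFlux}
\text{each of }1-V,\ 1-W,\ 1-W_*\text{ has the form }\mu r^{2-d}+O(r^{2-d-\eps})\text{ with }\mu>0 .
\end{equation}
We may now define
\[
\hp=\sqrt{D/2}\;e^{-\alpha\Phi/4}\varphi,\qquad U=1-W^2,\qquad c=\frac{|\hp|^2}{U},\qquad\lambda=\sqrt{1+c},\qquad N=\lambda W .
\]
All of these are smooth on $M$. In the interior we also put $z=|\hp|/W$, so that
\begin{equation}\label{Algebra}
z^2=c\,(W^{-2}-1),\qquad\lambda^2=N^2W^{-2}.
\end{equation}

\subsection{Divergence identities}

We work on the open set $M'=\{\varphi\neq0\}\setminus\Sigma$, with $\tau=\varphi/|\varphi|$ and the notation \eqref{Kinematic}. By \eqref{Adapted}, $\dv\tau=0$ and all the functions defined above are constant along $\tau$. The vector fields
\[
K=\kappa-(1-\eta)\nabla f,\qquad A=\nabla\log|\hp|-K,
\]
like all those introduced below, are thus orthogonal to $\tau$. We abbreviate $s'=s+2\beta z^2w$.

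\begin{lemma}\label{Currents}
On $M'$ we have $z^2A=W^{-1}E(\cdot,\hp)$ and
\[
\dv_V(z^2A)=|E|^2=z^2(A^2+2w),\qquad\dv_VK=s'-w-\frac12z^2A^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{Mix}, $WE=d\hp+(1-\eta)\,df\wedge\hp$. Since $d\tau=\tau\wedge\kappa+2\omega$, this reads
\[
E=z\,(A\wedge\tau+2\omega),
\]
which gives the expressions for $z^2A$ and $|E|^2$. Moreover $Vz^2A=\frac D2e^{-\alpha\Phi/2}F(\cdot,\varphi)$. By the last equation in \eqref{Field}, the divergence of this field is $\frac D2V|F|^2=V|E|^2$.

As $\dv\tau=0$, the Ricci identity gives $\dv\kappa=\Ric(\tau,\tau)+s-w$. Differentiating $\tau(V)=0$ along $\tau$ gives $\nabla^2V(\tau,\tau)=-\kappa\cdot\nabla V$. We now use the first equation in \eqref{Field}, with $\tau(\Phi)=0$ and $2/D=\eta(d-1)/(2(d-3))$, to get
\[
\dv_V\kappa=s-w-|F(\tau,\cdot)|^2+\frac{2}{d-1}|F|^2=s-w-\frac\eta2z^2A^2+\frac{2\eta}{d-3}z^2w .
\]
It remains to subtract $(1-\eta)\Delta_Vf=(1-\eta)(\frac12z^2A^2+z^2w)$.
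\end{proof}

Put $\Gamma=\nabla\log U$ and $G=\nabla\log N$, and define vector fields $P$ and $Q$ by
\begin{equation}\label{DefPQ}
A=\Gamma+2P,\qquad\nabla\log c=\lambda^2(A+2Q).
\end{equation}
The definitions of $U$, $c$, $\lambda$ and $N$ then give
\begin{equation}\label{Gradients}
\begin{aligned}
\nabla\log W&=-\tfrac12(W^{-2}-1)\Gamma, &\qquad \nabla\log\lambda&=\tfrac c2(A+2Q),\\
K&=\nabla\log\lambda-P+Q, & G&=c(P+Q)-\tfrac12W^{-2}(1-N^2)\Gamma .
\end{aligned}
\end{equation}
Finally, let
\[
\Omega=-\lambda^2A\cdot Q-W^{-2}\,\Gamma\cdot P,\qquad\Pi=2c\,\big(N^{-2}P^2+Q^2\big)\geq0 .
\]

\begin{lemma}\label{DivPQ}
On $M'$ we have
\begin{gather*}
\dv_VP=\Omega+\lambda^2w,\qquad\dv_VQ=\Omega-\Pi+\lambda^{-2}s',\\
\dv_VG=\Pi+c\lambda^{-2}s'+cW^{-2}w .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{Laplacians}, $\Delta_VU=-W^2|E|^2-4W^2|\nabla\log W|^2$. Therefore
\[
\dv_V\Gamma=-W^{-2}\Gamma^2-cA^2-2cw .
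\]
Since $\nabla\log z^2=\lambda^2(A+2Q)+W^{-2}\Gamma$, Lemma \ref{Currents} gives
\[
\dv_VA=-A\cdot\big(cA+2\lambda^2Q+W^{-2}\Gamma\big)+2w .
\]
Half the difference of these equations is the formula for $P$.

Next, $K=\frac c2A+\lambda^2Q-P$ and $\nabla c=c\lambda^2(A+2Q)$. Hence
\begin{align*}
\lambda^2\dv_VQ&=\dv_VK+\dv_VP-\frac c2\dv_VA-\frac{c\lambda^2}{2}(A+2Q)^2\\
&=\Omega-c\lambda^2A\cdot Q-cW^{-2}A\cdot P-2c\lambda^2Q^2+s' .
\end{align*}
As $A\cdot P=\Gamma\cdot P+2P^2$, the last line equals $\lambda^2(\Omega-\Pi)+s'$.

For the third formula, we write $G=\nabla\log W+K+P-Q$ and use $c+z^2=cW^{-2}$.
\end{proof}

\begin{proposition}\label{Bound}
We have $N<1$ on $M$.
\end{proposition}

\begin{proof}
Since $\beta\geq-1/2$ and
\begin{equation}\label{Small}
c\lambda^{-2}z^2\leq z^2\leq cW^{-2},
\end{equation}
Lemma \ref{DivPQ} shows that $\Delta_V\log N\geq0$ on $M'$. On the interior of $\{\varphi=0\}$ we have $N=W$, and the same inequality holds by \eqref{Laplacians}. By continuity, it holds on $M\setminus\Sigma$. The function $\log N$ tends to $-\infty$ at $\Sigma$ and to $0$ at infinity, so the strong maximum principle applies.
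\end{proof}

\subsection{The main inequality}

Let $\sigma$ denote either of the functions $\pm N$. By Proposition \ref{Bound}, $|\sigma|<1$. On $M'$ we set
\[
\theta=\frac{\sigma-1}{\sigma+1}<0,\qquad Z=\frac P\sigma-Q,\qquad Y_\pm=-\frac{cZ}{2(1+\sigma)},\qquad X_\pm=\frac\theta2\,G+Y_\pm ,
\]
and
\begin{equation}\label{DefS}
\begin{aligned}
\mathcal{S}_\pm={}&|\nabla\log W|^2-\frac12|E|^2+2K\cdot\nabla\log\lambda-|\nabla\log\lambda|^2\\
&+c\lambda^{-2}s-cw-4\dv_VX_\pm-4X_\pm^2 .
\end{aligned}
\end{equation}

\begin{proposition}\label{Key}
On $M'$ we have
\begin{equation}\label{KeyIdentity}
\mathcal{S}_\pm=-\theta\big(\Pi+c\lambda^{-2}s+cW^{-2}w\big)+4Y_\pm^2-\frac{4\sigma}{1+\sigma}\,\beta\,c\lambda^{-2}z^2w .
\end{equation}
If \eqref{Alternative} holds, then $\mathcal{S}_\pm\geq0$.
\end{proposition}

\begin{proof}
We drop the index $\pm$. Since $\nabla\sigma=\sigma G$, we have $\nabla\theta=\frac12(1-\theta^2)G$, so that
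\begin{equation}\label{Step1}
4\dv_VX+4X^2=G^2+2\theta\dv_VG+4\dv_VY+4\theta\,G\cdot Y+4Y^2 .
\end{equation}
Let $I$ be the first line of the right-hand side of \eqref{DefS} minus $G^2$, and let $I'=-4\dv_VY-4\theta\,G\cdot Y$. Then
\begin{equation}\label{Split}
\mathcal{S}=I+I'+c\lambda^{-2}s-cw-2\theta\dv_VG-4Y^2 .
\end{equation}

Using $G=\nabla\log W+\nabla\log\lambda$, and then \eqref{Algebra} and \eqref{Gradients}, we find
\begin{align*}
I&=2\nabla\log\lambda\cdot(K-G)-\frac12z^2A^2-z^2w\\
&=-cW^{-2}\,\Gamma\cdot(P-Q)-2c\lambda^2\frac{P^2}{\sigma^2}+2cQ^2-z^2w .
\end{align*}

On the other hand, $I'=2c\,T/(1+\sigma)$, where
\[
T=\dv_VZ+Z\cdot\Big(\lambda^2(A+2Q)-\frac{G}{1+\sigma}\Big)
\]
and, by Lemma \ref{DivPQ},
\[
\dv_VZ=\frac{1-\sigma}{\sigma}\,\Omega+\Pi-\frac{G\cdot P}{\sigma}+\frac{\lambda^2}{\sigma}w-\lambda^{-2}s' .
\]
We express $A$ and $G$ through $\Gamma$, $P$ and $Q$. Since $\lambda^2=\sigma^2W^{-2}$, the terms of $T$ containing $\Gamma$ add up to $\frac12(1+\sigma)W^{-2}\,\Gamma\cdot(P-Q)$. The terms quadratic in $P$ and $Q$ add up to
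\begin{multline*}
2\lambda^2\Big(\frac{P^2}{\sigma}-Q^2\Big)+\Pi-c\,(P+Q)\cdot\Big(\frac P\sigma+\frac{Z}{1+\sigma}\Big)\\
=\frac{2P^2}{\sigma}-2Q^2+c(1+\sigma)\frac{P^2}{\sigma^2}+\frac{cZ^2}{1+\sigma}.
\end{multline*}
Thus $\Gamma$ disappears from $I+I'$, and
\[
I+I'=\theta\,\Pi+8Y^2-z^2w+\frac{2\sigma}{1+\sigma}\,cW^{-2}w-\frac{2}{1+\sigma}\,c\lambda^{-2}s' .
\]
Inserting this and the formula for $\dv_VG$ into \eqref{Split} gives \eqref{KeyIdentity}.

Only the last term in \eqref{KeyIdentity} can be negative. It vanishes if $\varphi\wedge d\varphi=0$, because then $w=0$. Suppose instead that $-1/2\leq\beta\leq0$. For $\sigma=N$ this term is nonnegative. For $\sigma=-N$ it is at least $-\frac{2N}{1-N}cW^{-2}w$ by \eqref{Small}, while $-\theta=\frac{1+N}{1-N}\geq\frac{2N}{1-N}$. So $\mathcal{S}\geq0$ in all cases.
\end{proof}

\begin{lemma}\label{Regular}
The fields $Y_\pm$ extend to smooth vector fields on $M$ which vanish on the interior of $\{\varphi=0\}$. On $\Sigma$ we have $Y_++Y_-=\nabla\log\lambda$ and $\partial_\nu\lambda=0$. At infinity,
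\[
c=O(r^{2-d-\eps}),\qquad Y_+=O(r^{1-d-\eps}),\qquad Y_-=O(r^{-1-\eps}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Currents}, \eqref{DefPQ} and \eqref{Gradients},
\[
cA=\frac WU\,E(\cdot,\hp),\qquad cQ=\nabla\log\lambda-\frac{cA}{2},\qquad\frac{cP}{N}=\frac{E(\cdot,\hp)+2c\nabla W}{2\lambda U}.
\]
The right-hand sides are smooth on $M$, and $1\pm N>0$. This gives the extension. The decay follows from \eqref{AsympFields} and \eqref{PositiveFlux}.

On $\Sigma$ we have $N=0$, $cA=0$ and $\Gamma=0$. Hence $Y_++Y_-=cQ=\nabla\log\lambda$. At a point of $\Sigma$ where $\varphi=0$, we have $\nabla c=0$. At any other point of $\Sigma$, we have $\nabla c=2cA+2cK-c\Gamma=2cK$. The field $\tau$ is tangent to $\Sigma$ because $\tau(V)=0$, so \eqref{Horizon} implies $K\cdot\nu=0$. Thus $\partial_\nu\lambda=0$.
\end{proof}

\section{Proof of Theorem \ref{Main} and its corollaries}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{Main}]
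Let $L=\eta\log\lambda\geq0$ and consider the metric
\[
\gamma=g+\frac{(1+c)^\eta-1}{c}\;\frac{\hp\otimes\hp}{U}.
\]
It is smooth on $M$ and equals $g+(e^{2L}-1)\tau\otimes\tau$ on $M'$. By Lemma \ref{Regular}, it satisfies \eqref{AsympMetric} with the same $m$ as $g$. If $X$ is orthogonal to $\varphi$, then
\[
|X|_\gamma=|X|,\qquad\dv_\gamma X=\dv X+X\cdot\nabla L .
\]
Applying this to $X=\nabla V/|\nabla V|$ near $\Sigma$, and using \eqref{Horizon} and $\partial_\nu\lambda=0$, we see that $\Sigma$ is $\gamma$-minimal. We define smooth vector fields on $M$, all orthogonal to $\varphi$, by
\begin{gather*}
\Xi^0_\pm=\eta\big(\nabla\log(1\pm N)+Y_\pm\big)+(1-\eta)\nabla\log(1\pm W_*)-\nabla L,\\
\Theta_\pm=e^{-L}\nabla\log(1\pm V),\qquad\Xi_\pm=\Xi_\pm^0+\frac{1}{d-2}\,\Theta_\pm .
\end{gather*}
We will check that $\Xi_\pm$ satisfy the assumptions of Proposition \ref{TwoFields}.

On $\Sigma$, Lemma \ref{Regular} gives $\Xi_++\Xi_-=-\nabla L$, which is tangent to $\Sigma$. This is (ii). At infinity, \eqref{Mix}, \eqref{PositiveFlux} and Lemma \ref{Regular} give
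\[
\Xi_+=\frac{d-1}{2(d-2)}\nabla V+o(r^{1-d}),\qquad\Xi_-=\frac{d-1}{d-2}\nabla\log r^{2-d}+o(r^{-1}).
\]
This is (iii). For (i), we claim that
\begin{equation}\label{Final}
\mathcal{R}_\pm\geq\frac{\eta}{(d-2)(d-3)}|E|^2 .
\end{equation}

We first work on $M'$ and drop the index $\pm$. Put
\[
X_*=\frac12\,\frac{\pm W_*-1}{\pm W_*+1}\,\nabla\log W_*,\qquad\overline X=\eta X+(1-\eta)X_* .
\]
Since $\Delta_V\log W_*=0$, the computation which led to \eqref{Step1} gives
\begin{equation}\label{Neutral}
4\dv_VX_*+4X_*^2=|\nabla\log W_*|^2 .
\end{equation}
By \eqref{Mix}, $\Xi^0=\overline X+\frac12\nabla(\log V-L)$. Let $\mathcal{R}^0=R_\gamma-4\dv_\gamma\Xi^0-4|\Xi^0|^2$. Lemma \ref{Stretch} yields
\begin{align*}
\mathcal{R}^0={}&R_g-2\Delta_V\log V+|\nabla\log V|^2+2\kappa\cdot\nabla L-|\nabla L|^2\\
&+(1-\lambda^{-2\eta})s-(\lambda^{2\eta}-1)w-4\dv_V\overline X-4\overline X^2 .
\end{align*}
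For the first line, we use \eqref{Mix}, \eqref{Laplacians}, \eqref{Scalar} and the definition of $K$:
\begin{align*}
R_g-2\Delta_V\log V&\geq\eta\Big(\frac1{d-3}-\frac12\Big)|E|^2+2\eta(1-\eta)|\nabla f|^2,\\
|\nabla\log V|^2&=\eta|\nabla\log W|^2+(1-\eta)|\nabla\log W_*|^2-\eta(1-\eta)|\nabla f|^2,\\
2\kappa\cdot\nabla L-|\nabla L|^2&=\eta\big(2K\cdot\nabla\log\lambda-|\nabla\log\lambda|^2\big)\\
&\qquad+\eta(1-\eta)\big(2\nabla f\cdot\nabla\log\lambda+|\nabla\log\lambda|^2\big).
\end{align*}
For the second line, convexity gives
\[
1-\lambda^{-2\eta}\geq\eta\,c\lambda^{-2},\qquad\lambda^{2\eta}-1\leq\eta\,c,\qquad\overline X^2\leq\eta X^2+(1-\eta)X_*^2 .
\]
Adding these, and using \eqref{Neutral} and Proposition \ref{Key}, we get
\begin{equation}\label{FirstBound}
\mathcal{R}^0\geq\eta\,\mathcal{S}+\eta(1-\eta)|\nabla f+\nabla\log\lambda|^2+\frac{\eta}{d-3}|E|^2\geq\frac{\eta}{d-3}|E|^2 .
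\end{equation}
Next, $\Delta V=\frac\eta2V|E|^2$, $V<1$ and $L\geq0$, so that
\begin{equation}\label{SecondBound}
\dv_\gamma\Theta+\Theta^2=\pm\frac{e^{-L}\Delta V}{1\pm V}-e^{-L}(1-e^{-L})\frac{|\nabla V|^2}{(1\pm V)^2}\leq\frac\eta4|E|^2 .
\end{equation}
Expanding the square in the definition of $\mathcal{R}$ shows that
\[
\mathcal{R}=\mathcal{R}^0-\frac4{d-2}\big(\dv_\gamma\Theta+\Theta^2\big)+\frac{4}{d-1}|\Theta-\Xi^0|^2 .
\]
Together with \eqref{FirstBound} and \eqref{SecondBound}, this proves \eqref{Final} on $M'$.

On the interior of $\{\varphi=0\}$ we have $\gamma=g$, $\lambda=1$, $Y_\pm=0$ and $E=0$. The same computation applies there without the terms containing $\kappa$, $K$, $s$ and $w$, and \eqref{Step1} gives $\mathcal{S}=-2\theta\Delta_V\log W=0$. By continuity, \eqref{Final} holds on all of $M$.

Proposition \ref{TwoFields} now gives $\mathcal{R}_+=0$, so $E=0$ by \eqref{Final}. Hence $d\varphi=0$ and, as noted after \eqref{Horizon}, $\Phi=0$. The metric $g$ is then scalar flat with minimal boundary, and $1-V$ is its capacity potential. By \eqref{AsympFields}, the capacity equals $m$. We conclude by the equality case of Theorem \ref{MassCap}.
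\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRing}]
The functions $V$, $\Phi$ and $|\varphi|^2=h^2|\xi|^2$ are constant along $\xi$, and $\dv\varphi=\xi(h)=0$. So $\varphi$ is adapted. Moreover $\varphi\wedge d\varphi=h^2\,\xi\wedge d\xi=0$, and Theorem \ref{Main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRound}]
We reduce to Corollary \ref{CorRing} by the classical circularity argument. After averaging, we may assume that $\varphi$ is invariant. Let $\xi$ be the generator of $SO(2)$. The principal orbits are copies of $\mathbb{S}^1\times\mathbb{S}^{d-3}$, and their union is open, dense and connected. Let $e_1,e_2$ be a local orthonormal frame of their normal bundle. The isotropy group $SO(d-3)$ fixes no nonzero vector tangent to $\mathbb{S}^{d-3}$. Hence $\varphi$ and $\xi$ have no component along this sphere. Being invariant, neither do $d\varphi$ and $d\xi$.

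Let $\chi$ be a smooth invariant two-form whose divergence is tangent to the orbits. By Stokes' theorem, the absolute value of the integral of $\chi(e_1,e_2)$ over a principal orbit does not depend on the orbit. It is zero, because the volume of the orbits tends to zero near the axis of $\xi$. Thus $\chi(e_1,e_2)=0$.

Taking $\chi=e^{-\alpha\Phi/2}F$ gives $F(e_1,e_2)=0$, and therefore $(F\circ F)(\xi,e_i)=0$. The Killing equation and $\xi(V)=0$ imply
\[
\dv(Vd\xi)=-2\,(V\Ric_g-\nabla^2V)(\xi,\cdot),
\]
which is then tangent to the orbits by \eqref{Field}. Taking $\chi=Vd\xi$ gives $d\xi(e_1,e_2)=0$, that is $\xi\wedge d\xi=0$.

Set $h=(\varphi\cdot\xi)/|\xi|^2$. The one-form $\varphi-h\xi$ is invariant and vanishes on vectors tangent to the orbits, so its differential is a multiple of $e_1\wedge e_2$. This multiple is $d\varphi(e_1,e_2)-h\,d\xi(e_1,e_2)=0$. Hence $d(h\xi)=d\varphi$.

It remains to check that $h\xi$ is an admissible potential. Since $\xi\wedge d\xi=0$, the form $d\xi$ has rank two at the zeros of $\xi$. These zeros therefore form a submanifold of codimension two. Let $\rho$ be the distance to it. The functions $\varphi\cdot\xi$ and $|\xi|^2$ are smooth, invariant and vanish at $\rho=0$. Each is thus $\rho^2$ times a smooth function, and this function is positive for $|\xi|^2$. So $h$ is smooth. The same division in the chart at infinity gives $h=O(r^{1-d-\eps})$. We may therefore replace $\varphi$ with $h\xi$ and apply Corollary \ref{CorRing}.
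\end{proof}

\begin{proof}[Proof of Corollary \ref{CorGroup}]
Every invariant function is constant along $\varphi$. This applies to $V$, $\Phi$ and $|\varphi|^2$. It also applies to $\chi\dv\varphi$, where $\chi\geq0$ is any invariant cut-off function with compact support in $M\setminus\Sigma$. Integration by parts gives $\int_M\chi(\dv\varphi)^2=0$. So $\varphi$ is adapted and Theorem \ref{Main} applies.
\end{proof}

\appendix

\section{The charged black strings}\label{Strings}

This appendix is not needed for the proofs. It explains the definitions of Section \ref{Identities} in the case $\alpha=0$. The straight charged black strings (see \cite{HS,DLP}) depend on two parameters $\mu,b>0$. With
\[
h_0=1-\frac{\mu}{\rho^{d-3}},\qquad h_1=1+\frac{\mu\sinh^2b}{\rho^{d-3}},
\]
they are given by
\begin{gather*}
g=\frac{dx^2}{h_1}+h_1^{\frac{2}{d-3}}\Big(\frac{d\rho^2}{h_0}+\rho^2g_{\mathbb{S}^{d-2}}\Big),\\
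V^2=\frac{h_0}{h_1},\qquad\hp=\sinh b\,\cosh b\;\frac{1-h_0}{h_1}\,dx .
\end{gather*}
They satisfy \eqref{Field} and \eqref{Adapted} but are not asymptotically flat. One finds
\[
U=\cosh^2b\;\frac{1-h_0}{h_1},\qquad\lambda^2=h_1,\qquad N^2=h_0 .
\]
Thus $N$ is the lapse of the neutral string with the same $\mu$, and $\partial_x$ has unit length for $\gamma$. Moreover $A=\Gamma$ and $K=\nabla\log\lambda$, so that $P=Q=0$. Since also $s=w=0$, the inequality $\mathcal{S}_\pm\geq0$ of Proposition \ref{Key} is an equality on the whole family. The bound $N<1$ of Proposition \ref{Bound} is saturated in the extremal limit, where $\mu\to0$ with $\mu\sinh^2b$ fixed.

\end{document}
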